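\documentclass[sigconf,nonacm]{acmart}

\title{Transducers Preserve Boshernitzan's Condition: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\AtEndPreamble{
    \theoremstyle{acmdefinition}
    \newtheorem{remark}[theorem]{Remark}
}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Fac}{\mathcal{L}}
\newcommand{\qinit}{q_{\mathsf{init}}}
\newcommand{\blk}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Let $x$ be a uniformly recurrent word that satisfies Boshernitzan's condition, and let $\A$ be a deterministic finite-state transducer whose output $\A(x)$ is infinite.
Berth\'e, Goulet-Ouellet, Karimov, Perrin and Vahanwala recently proved that some suffix of $\A(x)$ has the same two properties. Hence $\A(x)$ has factor frequencies, and these are computable when $x$ is effectively uniformly recurrent.
Their proof uses the Krohn-Rhodes theorem and cobounding maps of skew products.
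We prove the whole statement by an elementary argument: we run $\A$ from several states at once, and count what the runs print.
\end{abstract}

\maketitle

\section{Introduction}

Many familiar infinite words, among them the Thue-Morse word and all Sturmian words, are regular in two ways. Each of their factors reappears with bounded gaps, i.e., the word is \emph{uniformly recurrent}, and each factor has a limiting \emph{frequency}. A finite-state transducer $\A$ that reads such a word $x$ can remember something about arbitrarily distant letters, so it is not clear that its output is regular in either way. There are two questions to answer.
\begin{enumerate}
    \item Is $\A(x)$ uniformly recurrent from some index on, and can we compute such an index and the gaps?
    \item Do the factors of $\A(x)$ have frequencies, and can we compute them?
\end{enumerate}

The first question was answered positively by Pritykin \cite{pritykin}, following work of Sem\"enov on almost periodic words (see \cite{msu}). The second has a negative answer in general, even if $x$ generates a minimal and uniquely ergodic shift \cite[Sec.~3]{source}. Berth\'e, Goulet-Ouellet, Karimov, Perrin and Vahanwala \cite{source} found a hypothesis under which the answer is positive: \emph{Boshernitzan's condition}, or \emph{Condition (B)}, which asks that for infinitely many $n$, all factors of length $n$ have frequency at least a constant times $1/n$. Their main theorem \cite[Thm.~7.1]{source} says that this condition passes from $x$ to a suffix of $\A(x)$.

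Their proof, which is the only one we know of, uses the Krohn-Rhodes theorem to replace $\A$ by a cascade of reset automata and permutation automata, followed by a substitution. Recurrence and Condition (B) are then established separately for each of the three kinds of component. For permutation automata, this involves a skew product with the transition group, the stabiliser of a minimal subsystem, and a continuous cobounding map into its cosets.

We show that no decomposition is needed. Start $\A$ from all its states at once. Some of the runs merge, but after a computable number $K$ of steps the merging stops, and from then on the \emph{set} of current states depends only on the last $K$ letters read (Lem.~\ref{lem:parallel}). Thus, whenever a piece of the input is repeated along with the $K$ letters before it, the surviving runs print the same words as before, possibly in a different order. Both questions then reduce to counting. For the first, we count the distinct factors printed by each run in a sliding time window. The total is constant for long windows, so no run can gain or lose a factor as the window slides (Thm.~\ref{thm:recurrence}). For the second, we count the occurrences of a factor in all the runs together (Lem.~\ref{lem:measure}). This gives the theorem of \cite{source} in full, including erasing transducers and the effective claims (Thm.~\ref{thm:main}). Apart from textbook ergodic theory, the only result we quote is Boshernitzan's criterion for unique ergodicity, on which \cite{source} also relies.

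Several ingredients have precedents. Passing to a smallest image of the state set is a classical device. Pritykin \cite{pritykin} shrinks the state set step by step until the automaton is reversible, and the minimal $\mathcal{J}$-class associated with a language of factors plays this role in the work of Perrin and Schupp \cite{perrin-schupp} and of Berth\'e, Goulet-Ouellet and Perrin \cite{densities}. Giving all the runs equal weight is analogous to the weighted counting measure of \cite{densities}, and to the average over a subgroup in \cite[Sec.~7]{source}. The change of scale at the end of our proof is the one used for substitutions by Damanik and Lenz \cite{damanik-lenz} and in \cite[Lem.~4.1]{source}. Our contribution is the pair of counting arguments, which apply directly to the outputs of an arbitrary transducer.

\section{Preliminaries}

\subsection{Notation and Terminology}

Alphabets are finite, and positions in words are numbered from $0$. We write $x(i,j)$ for the factor $x(i)\cdots x(j-1)$, and $x(i,\infty)$ for the suffix that begins at $i$. The set of factors of $x$ is $\Fac(x)$, and $\Fac_n(x)$ consists of those of length $n$. The \emph{frequency} of $u$ in an infinite word $x$ is
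\[
    f_x(u)=\lim_{N\to\infty}\frac1N\,\bigl|\{k<N \mid x(k,k+|u|)=u\}\bigr|.
\]
The word $x$ \emph{admits factor frequencies} if all these limits exist. The frequencies are \emph{computable} if an algorithm, given $u$, approximates $f_x(u)$ to any requested precision.

An infinite word $x$ is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors. In this case, $R_x(n)$ denotes the largest distance between consecutive occurrences of a factor of length $n$. We call $x$ \emph{effectively} uniformly recurrent if, in addition, $x(n)$ and $R_x(n)$ are computable from $n$.

\begin{remark}
\label{rmk:effective}
As noted in \cite[Rmk.~2.1]{source}, one may replace $R_x(n)$ by $\Fac_n(x)$ in the last definition. Indeed, every factor of length $n+R_x(n)$, and in particular the prefix of that length, contains all of $\Fac_n(x)$. Conversely, search for $m$ such that every word of $\Fac_m(x)$ contains all of $\Fac_n(x)$. Consecutive occurrences of a word of length $n$ then span at most $m+1$ letters, so $R_x(n)$ can be read off $\Fac_{m+1}(x)$.
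\end{remark}

A (deterministic) \emph{transducer} $\A$ has a finite set $Q$ of states, an initial state $\qinit$, an input alphabet $\Sigma$ and an output alphabet $\Gamma$. On reading $a\in\Sigma$ in state $q$, it moves to a state $q\cdot a$ and prints a possibly empty word $q*a\in\Gamma^*$. We extend this notation to words: $q\cdot u$ is the state reached, and $q*u$ the word printed, on reading $u$ from $q$. Thus $\A(x)=\qinit*x$. We fix an integer $B\ge1$ with $|q*a|\le B$ for all $q$ and $a$.

\subsection{Shift Spaces and Measures}

Let $T$ be the map that deletes the first letter of an infinite word. The shift $X$ \emph{generated} by $x$ is the closure of $\{T^kx\mid k\ge0\}$, or equivalently the set of infinite words whose factors all lie in $\Fac(x)$. We write $[u]$ for the set of words of $X$ that begin with $u$; it is both open and closed. An \emph{invariant measure} on $X$ is a Borel probability measure $\mu$ with $\mu\circ T^{-1}=\mu$, and $X$ is \emph{uniquely ergodic} if it has only one.

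\section{Frequencies and Ergodic Theory}

This section recalls why Condition (B) yields frequencies. Let $x$ be uniformly recurrent, and let $\mu$ be an invariant measure on the shift $X$ that it generates. Put
\[
    e_\mu(n)=\min_{u\in\Fac_n(x)}\mu([u]).
\]
The function $e_\mu$ is non-increasing, since every factor extends to the right.

\begin{definition}[Condition (B)]
The word $x$ satisfies \emph{Boshernitzan's condition} if $\limsup_{n\to\infty}n\,e_\mu(n)>0$ for some invariant measure $\mu$ on $X$.
\end{definition}

\begin{theorem}[Boshernitzan \cite{boshernitzan}]
\label{thm:boshernitzan}
The shift generated by a uniformly recurrent word that satisfies Boshernitzan's condition is uniquely ergodic.
\end{theorem}

The next lemma is standard, and its effective part is \cite[Lem.~3.2]{source}. We include the proof for completeness.

\begin{lemma}
\label{lem:frequencies}
Let $x$ be a uniformly recurrent word that satisfies Boshernitzan's condition with the measure $\mu$. Then $f_x(v)=\mu([v])$ for all $v$. If $x$ is effectively uniformly recurrent, these frequencies are computable.
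\end{lemma}
\begin{proof}
By Thm.~\ref{thm:boshernitzan}, $X$ is uniquely ergodic. By Oxtoby's theorem \cite[Thm.~6.19]{walters}, the averages $\frac1N\sum_{k<N}h\circ T^k$ of any continuous function $h$ therefore converge uniformly to $\int h\,d\mu$. Taking for $h$ the indicator of $[v]$ gives the first claim.

For $u\in\Fac_m(x)$ with $m\ge|v|$, let $f_u(v)$ be the number of occurrences of $v$ in $u$, divided by $m-|v|+1$. Invariance gives $\mu([v])=\sum_{u\in\Fac_m(x)}\mu([u])f_u(v)$, so $\mu([v])$ lies between the least and the greatest of the numbers $f_u(v)$. These two bounds are computable from $\Fac_m(x)$, and by uniform convergence both tend to $\mu([v])$. It suffices to increase $m$ until they are close enough.
\end{proof}

\section{The Parallel-Run Framework}
\label{sec:parallel}

In Secs.~\ref{sec:parallel}--\ref{sec:B}, we fix a transducer $\A$ and a uniformly recurrent word $x\in\Sigma^\omega$. We shall use the following observation twice. Call a length $\ell$ \emph{stable} for a function $c\colon\Fac(x)\to\mathbb{Z}$ if $c$ is constant on $\Fac_\ell(x)\cup\Fac_{\ell+1}(x)$.

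\begin{lemma}
\label{lem:stable}
Suppose that $c$ is bounded, and that $c(u)\le c(u')$ whenever $u$ is a factor of $u'$. Then all sufficiently large lengths are stable for $c$.
\end{lemma}
\begin{proof}
Every sufficiently long factor of $x$ contains a fixed factor at which $c$ attains its maximum.
\end{proof}

The function $c(u)=-|Q\cdot u|$ meets the hypotheses, because extending $u$ on either side cannot increase the size of the image $Q\cdot u$. Fix a length $K$ that is stable for it, and put $P=Q\cdot x(0,K)$.

For $p\in P$, \emph{run $p$} is the run of $\A$ that is in state $p$ at time $K$, and reads $x(i)$ at step $i$ for each $i\ge K$. For $K\le i\le j$, write
\[
    p_i=p\cdot x(K,i),\quad y_p\blk{i,j}=p_i*x(i,j),\quad y_p=p*x(K,\infty).
\]
These are, respectively, the state of the run at time $i$, the word it prints during steps $i,\dots,j-1$, and its entire output. One of these runs is the actual computation of $\A$: for $\hat p=\qinit\cdot x(0,K)$, we have
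\begin{equation}
\label{eq:actual}
    \A(x)=\bigl(\qinit*x(0,K)\bigr)\,y_{\hat p}.
\end{equation}

\begin{lemma}
\label{lem:parallel}
For every $i\ge K$, the map $p\mapsto p_i$ is a bijection from $P$ onto $Q\cdot x(i-K,i)$.
\end{lemma}
\begin{proof}
This is clear for $i=K$. For the inductive step, note that the letter $x(i)$ maps $Q\cdot x(i-K,i)$ onto $Q\cdot x(i-K,i+1)$, which is a subset of $Q\cdot x(i+1-K,i+1)$. Since $K$ is stable, the three sets have the same size. Hence $x(i)$ maps the first bijectively onto the third.
\end{proof}

\section{Preservation of Recurrence}

We now answer the first question for all the runs together. The statement is essentially Pritykin's theorem \cite{pritykin}, in the form that we need in Sec.~\ref{sec:B}.

\begin{theorem}
\label{thm:recurrence}
There is an integer $D\ge1$ such that the following hold for every $p\in P$ for which $y_p$ is non-empty.
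\begin{enumerate}
    \item The word $y_p$ is infinite. An occurrence in $y_p$ of a word of length $n\ge1$ whose first letter is printed at step $i$ lies within $y_p\blk{i,i+Dn}$.
    \item The word $y_p$ is uniformly recurrent, and effectively so if $x$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n\ge1$, and let $F_p(i,j)$ be the set of length-$n$ factors of $y_p\blk{i,j}$. By Lem.~\ref{lem:parallel},
\[
    \sum_{p\in P}|F_p(i,j)|=\sum_{q\in Q\cdot x(i-K,i)}\bigl|\Fac_n\bigl(q*x(i,j)\bigr)\bigr|.
\]
This number depends only on the word $u=x(i-K,j)$. Call it $c_n(u)$, and put $c_n(u)=0$ if $|u|<K$. The function $c_n$ is bounded by $|Q|\,|\Gamma|^n$, and enlarging the interval $[i,j)$ can only enlarge each $F_p(i,j)$. So Lem.~\ref{lem:stable} applies to $c_n$.

Suppose that $K+\ell$ is stable for $c_n$. For all $p\in P$ and $i\ge K$,
\[
    F_p(i,i+\ell)\subseteq F_p(i,i+\ell+1)\supseteq F_p(i+1,i+\ell+1).
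\]
Summing the sizes over $p$ gives the same total in all three places, so all these inclusions are equalities. Therefore
\begin{equation}
\label{eq:slide}
    F_p(i,i+\ell)\text{ does not depend on }i.
\end{equation}

For item (1), choose $D\ge1$ such that $K+D$ is stable for $c_1$. By~\eqref{eq:slide} with $n=1$, a run that prints anything at all prints at least one letter in any $D$ consecutive steps. Its output is thus infinite, and it prints at least $n-1$ letters in the $D(n-1)$ steps that follow step $i$. As $1+D(n-1)\le Dn$, item (1) follows.

For item (2), given $n$, choose $\ell\ge Dn$ such that $K+\ell$ is stable for $c_n$. By item (1), each length-$n$ factor of $y_p$ belongs to some $F_p(i,i+\ell)$. By~\eqref{eq:slide}, we get
\[
    \Fac_n(y_p)=F_p(i,i+\ell)\quad\text{for every }i\ge K.
\]
Each step prints at most $B$ letters, so every factor of $y_p$ of length $B(\ell+1)$ contains some $y_p\blk{i,i+\ell}$, and with it all of $\Fac_n(y_p)$. This proves uniform recurrence.

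Finally, if $x$ is effectively uniformly recurrent, then testing a length for stability is a finite computation, and we find $K$, $D$ and $\ell$ by trying successive values. We can then compute the letters of $y_p$ and the sets $\Fac_n(y_p)=F_p(K,K+\ell)$, which suffices by Rmk.~\ref{rmk:effective}.
\end{proof}

\section{Preservation of Condition (B)}
\label{sec:B}

We can now prove the main theorem of \cite{source}.

\begin{theorem}
\label{thm:main}
Let $\A$ be a transducer, and let $x$ be a uniformly recurrent word that satisfies Boshernitzan's condition. If $\A(x)$ is infinite, then it has a uniformly recurrent suffix $y$ that satisfies Boshernitzan's condition, and both $y$ and $\A(x)$ admit factor frequencies.

If $x$ is effectively uniformly recurrent, then so is $y$, and the starting index of $y$ and the factor frequencies are computable.
\end{theorem}

We take $y=y_{\hat p}$. By~\eqref{eq:actual} and Thm.~\ref{thm:recurrence}, this is a uniformly recurrent suffix of $\A(x)$. Let $Y$ be the shift it generates, and let $\mu$ be the measure with which $x$ satisfies Boshernitzan's condition.

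\begin{lemma}
\label{lem:measure}
There is an invariant measure $\nu$ on $Y$ such that for all sufficiently large $n$,
\[
    e_\nu(n)\ge\frac{e_\mu(K+Dn)}{B\,|Q|}.
\]
\end{lemma}
\begin{proof}
Let $S=\{p\in P\mid\Fac(y_p)=\Fac(y)\}$, and note that $\hat p\in S$. Two uniformly recurrent words with arbitrarily long common factors have the same factors. Since each $y_p$ is empty or uniformly recurrent, there is $n_0\ge1$ such that a factor of $y$ of length at least $n_0$ can occur in $y_p$ only if $p\in S$.

Writing $\delta_z$ for the point mass at $z$, define probability measures on $Y$ by
\[
    \nu_N=\frac{1}{|S|\,BN}\sum_{p\in S}\ \sum_{t<BN}\delta_{T^ty_p}.
\]
By compactness, a subsequence converges weakly to a probability measure $\nu$ on $Y$. It is invariant, because $\nu_N$ and $\nu_N\circ T^{-1}$ differ by at most $1/(BN)$ on any set. Along this subsequence, $\nu_N([v])\to\nu([v])$ for every word $v$.

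Let $v\in\Fac_n(y)$ with $n\ge n_0$. By Thm.~\ref{thm:recurrence}(1), there is $i\ge K$ such that $v$ occurs in $y_{\hat p}\blk{i,i+Dn}$ with its first letter printed at step~$i$. Put $u=x(i-K,i+Dn)$, a word of length $K+Dn$.

Suppose that $u$ occurs in $x$ at an index $k<N$. By Lem.~\ref{lem:parallel}, the same set of states is occupied at times $i$ and $k+K$, so some run $p$ has $p_{k+K}=\hat p_i$. This run then reads the same $Dn$ letters as run $\hat p$ did, and so it prints an occurrence of $v$ that begins at step $k+K$. In particular, $p\in S$. The index $t$ of this occurrence in $y_p$ satisfies $t<B(k+1)\le BN$. Moreover, the pair $(p,t)$ determines $k$, since the letter $y_p(t)$ is printed at step $k+K$. Hence
\[
    |S|\,BN\cdot\nu_N([v])\ge\bigl|\{k<N\mid x(k,k+|u|)=u\}\bigr|.
\]
Dividing by $N$ and passing to the limit, we obtain from Lem.~\ref{lem:frequencies} that $|S|\,B\cdot\nu([v])\ge f_x(u)=\mu([u])\ge e_\mu(K+Dn)$. It remains to note that $|S|\le|Q|$.
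\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
For large $m$, put $n=\lfloor(m-K)/D\rfloor$. Since $K+Dn\le m$ and $e_\mu$ is non-increasing, Lem.~\ref{lem:measure} gives $e_\nu(n)\ge e_\mu(m)/(B|Q|)$. As $m\to\infty$, we have $n/m\to1/D$, and so
\[
    \limsup_{n\to\infty}n\,e_\nu(n)\ge\frac{1}{BD\,|Q|}\,\limsup_{m\to\infty}m\,e_\mu(m)>0.
\]
Thus $y$ satisfies Boshernitzan's condition. By Lem.~\ref{lem:frequencies} it admits factor frequencies, and a finite prefix does not affect them.

If $x$ is effectively uniformly recurrent, then so is $y$ by Thm.~\ref{thm:recurrence}. Its starting index $|\qinit*x(0,K)|$ is computable because $K$ is, and its frequencies are computable by Lem.~\ref{lem:frequencies}.
\end{proof}

\section{Discussion}

The algorithms above are uniform in $\A$, given access to $x(n)$ and $R_x(n)$. They never need the set $S$ or the threshold $n_0$, which serve only to prove that $\nu$ exists. Like the proof in \cite{source}, ours approximates the frequencies of $\A(x)$, and does not address the problem raised there of finding closed forms for them.

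Berth\'e et al.\ also use the Krohn-Rhodes theorem for words that are merely \emph{recurrent}, i.e., in which every factor occurs infinitely often \cite[Thm.~5.1]{source}. Although Thm.~\ref{thm:main} does not require it, we note that counting runs handles this case too.

\begin{proposition}
If $x$ is recurrent and $\A(x)$ is infinite, then $\A(x)$ has a recurrent suffix.
\end{proposition}
\begin{proof}
Choose $K$ to minimise the size of $P=Q\cdot x(0,K)$, and define the runs as in Sec.~\ref{sec:parallel}. By minimality, no two of them merge. Given a non-empty word $v$, let $V$ be the set of $p\in P$ such that $v$ occurs in $y_p$, and choose $j\ge K$ such that $v$ occurs in $y_p\blk{K,j}$ for all $p\in V$.

Suppose that $x(0,j)$ occurs in $x$ at index $k$. Then $p\mapsto p_{k+K}$ maps $P$ injectively into $Q\cdot x(k,k+K)=P$, and so is a permutation. The $|V|$ runs with $p_{k+K}\in V$ print $v$ within $y_p\blk{k+K,k+j}$. They therefore belong to $V$, and hence make up all of $V$. As $k$ can be arbitrarily large, $v$ occurs infinitely often in every $y_p$ in which it occurs at all. In particular, $y_{\hat p}$ is recurrent.
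\end{proof}

\end{document}
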